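\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\h}{\mathbf{h}}

\begin{document}

\title{A short proof of the entangled dyadic T(1) theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the T(1) theorem of Kova\v{c} and Thiele for dyadic multilinear forms indexed by bipartite graphs. All input functions are majorized by powers of one weight. This reduces an arbitrary graph to the edges at a single vertex, which are handled by one explicit Bellman function. The resulting range of exponents depends only on the vertex degrees. It always contains the original range and is often larger.
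\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The work of Demeter and Thiele \cite{DT} on the two-dimensional bilinear Hilbert transform drew attention to singular integral forms in which several functions share a variable. The basic example is
\[
\int_{\R^4} F_1(x_1,y_1)F_2(x_1,y_2)F_3(x_2,y_1)\,K(x_1,x_2,y_1,y_2)\,dx_1dx_2dy_1dy_2 ,
\]
which was estimated for translation invariant kernels by Bernicot \cite{Ber} and Kova\v{c} \cite{Kov2}. Any bipartite graph gives rise to such an \emph{entangled} form, with a variable at each vertex and a function on each edge. Kova\v{c} and Thiele \cite{KT} characterized the boundedness of these forms, for perfect dyadic kernels, by conditions of T(1) type. The purpose of this paper is to prove their theorem by a simpler argument.

The proof in \cite{KT} rests on the single tree estimate of \cite{Kov1}. That estimate is established by an induction over ``selective partitions'', in which the Cauchy-Schwarz inequality and a telescoping identity keep producing new forms. The paraproducts not covered by \cite{Kov1} are reduced to it case by case, by doubling vertices or components of the graph. Doubling a vertex can shrink the range of exponents, so a family of exceptional graphs needs separate arguments, including the fiberwise Calder\'on-Zygmund decomposition of \cite{Ber} and multilinear interpolation. The only other proof we know is that of Stip\v{c}i\'{c} \cite{Sti}, who treats hypergraphs with complete components and also obtains sparse and weighted bounds. It uses an induction of the same kind as in \cite{Kov1}.

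Our proof has three steps. First, we majorize all the functions by powers of a single weight, which is of class $A_1$ in each variable. Second, H\"older's inequality bounds each paraproduct term by weighted square expressions, each involving only the edges at one vertex. The rest of the graph is absorbed by the weight. Third, these expressions are summed with an explicit Bellman function. There is no induction, no modification of the graph, and no interpolation. We quote only the completeness of the Haar system, Doob's maximal inequality, and, in the last section, the John-Nirenberg inequality.

Several ideas are borrowed. The Haar expansion of the kernel, the two types of paraproducts with their coefficient bounds, and the proof of necessity follow \cite{KT}, which builds on \cite{AHMTT}. The bracket notation and the telescoping of box-norm type expressions over trees come from \cite{Kov1} and \cite{Kov2}. Our Bellman function is a weighted, vector-valued relative of those expressions. The weight is produced by the iteration of Rubio de Francia \cite{RdF}, and H\"older's inequality is applied one vertex at a time, as in Finner's inequality \cite{Fin}. Including a monotone quantity, such as a running maximum, among the variables of a Bellman function is a familiar device in martingale theory; see Burkholder \cite{Bur}. What appears to be new is the weighted reduction to a single vertex, together with the direct estimate at that vertex.

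\section{Formulation of the results}
\label{secformulation}

Dyadic intervals are the intervals $[2^{k}\ell,2^{k}(\ell+1))$ with $k,\ell\in\mathbb{Z}$, and dyadic cubes are products of dyadic intervals of equal length. The letter $\mathcal{C}$ stands for the family of dyadic squares in $\R^2$. The \emph{children} of a cube are obtained by halving all of its sides. Let $\h_I$ be the function equal to $1$ on the left half of $I$, to $-1$ on its right half, and to $0$ elsewhere. Averages over a set $\Omega$ are written $[F]_\Omega$ or $[F(z)]_{z\in\Omega}$, and we put $\langle f(x)\rangle_{x\in I}:=[f\h_I]_I$. The notation $A\lesssim B$ means $A\leq CB$, with a constant $C$ whose permitted dependence is described in Theorem \ref{thmmain}.

Fix a bipartite graph without isolated vertices, with vertex classes $X$ and $Y$ of sizes $m,n\geq2$ and with edge set $E\subseteq X\times Y$. Put $V:=X\cup Y$. We write $i\sim j$ for adjacent vertices and also regard an edge as a two-element subset of $V$. A point $z\in\R^V$ has coordinates $x_i=z_i$ for $i\in X$ and $y_j=z_j$ for $j\in Y$. For an edge $e=(i,j)$ we set $z_e:=(x_i,y_j)$.

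Let $D\subseteq\R^V$ be the set of points at which all $x_i$ coincide and all $y_j$ coincide. Throughout, $K\colon\R^V\to\mathbb{C}$ is a \emph{perfect dyadic Calder\'on-Zygmund kernel}. This means that $K$ is constant on every dyadic cube disjoint from $D$ and that
\begin{equation}\label{eqsize}
|K(z)|\lesssim\Big(\sum_{\{i,i'\}\subseteq X}|x_i-x_{i'}|+\sum_{\{j,j'\}\subseteq Y}|y_j-y_{j'}|\Big)^{2-m-n}\quad\text{for } z\notin D .
\end{equation}
As in \cite{KT}, the kernel and the functions $F_e\colon\R^2\to\mathbb{C}$ are assumed to be measurable, bounded, and compactly supported, and no constant is allowed to depend on these qualitative assumptions. The object of study is the form
\[
\Lambda_E\big((F_e)_{e\in E}\big):=\int_{\R^V}K(z)\prod_{e\in E}F_e(z_e)\,dz .
\]
For $e\in E$ and a bounded function $F$ on $\R^2$ define
\[
T_e(F)(z_e):=\int_{\R^{V\setminus e}}K(z)\prod_{e'\in E\setminus\{e\}}F(z_{e'})\prod_{w\in V\setminus e}dz_w .
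\]
If $e=(u,v)$, this is $T_{u,v}(F,\ldots,F)$ in the notation of \cite{KT}. We use the dyadic seminorm
\[
\|F\|_{\mathrm{BMO}}:=\sup_{Q\in\mathcal{C}}\big[\,|F-[F]_Q|^2\,\big]_Q^{1/2}.
\]
Finally, to an edge $e=(i,j)$ we attach the positive integer
\begin{equation}\label{eqdegrees}
d_e:=\max\{\deg i,\deg j\}.
\end{equation}

\begin{theorem}[Entangled T(1) theorem]\label{thmmain}
The numbers \eqref{eqdegrees} satisfy $\sum_{e\in E}1/d_e>1$, and the following statements hold.
\begin{itemize}
\item[(a)] Assume that
\begin{align}
|\Lambda_E(\one_Q,\ldots,\one_Q)|&\lesssim|Q| &&\text{for all }Q\in\mathcal{C},\label{eqwbp}\\
\|T_e(\one_{\R^2})\|_{\mathrm{BMO}}&\lesssim1 &&\text{for all }e\in E.\label{eqtone}
\end{align}
If $d_e<p_e\leq\infty$ for all $e\in E$ and $\sum_{e\in E}1/p_e=1$, then
\begin{equation}\label{eqbound}
\big|\Lambda_E\big((F_e)_{e\in E}\big)\big|\lesssim\prod_{e\in E}\|F_e\|_{\mathrm{L}^{p_e}(\R^2)} .
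\end{equation}
\item[(b)] Estimate \eqref{eqbound} for a single tuple of exponents $1<p_e\leq\infty$ with $\sum_{e\in E}1/p_e=1$ implies \eqref{eqwbp} and \eqref{eqtone}.
\end{itemize}
In each part the constants in the conclusion depend only on the graph, the exponents, and the constants in \eqref{eqsize} and in the hypotheses of that part.
\end{theorem}

This is \cite[Theorem 1]{KT}, with thresholds $d_e$ that never exceed the ones constructed there. We also recover the local form of the criterion.

\begin{theorem}[Local testing conditions]\label{thmlocal}
Conditions \eqref{eqwbp} and \eqref{eqtone} in Theorem \ref{thmmain} can be replaced by
\begin{equation}\label{eqlocal}
\|T_e(\one_Q)\|_{\mathrm{L}^1(Q)}\lesssim|Q|\quad\text{for all }e\in E\text{ and }Q\in\mathcal{C}.
\end{equation}
\end{theorem}

In \cite[Theorem 2]{KT} the test functions may be any bounded elementary tensors $B_Q^e$, supported on $Q$, for which $\prod_eB_Q^e(z_e)=\prod_e\one_Q(z_e)$. Only this product enters the testing condition, so that condition coincides with \eqref{eqlocal}.

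Part (a) of Theorem \ref{thmmain} is proved in Section \ref{secsufficiency}. Section \ref{secrange} verifies that $\sum_e1/d_e>1$ and compares the two ranges of exponents. Part (b) and Theorem \ref{thmlocal} are proved in Section \ref{secnecessity}.

\section{Sufficiency of the testing conditions}
\label{secsufficiency}

In this section we assume \eqref{eqwbp} and \eqref{eqtone}. After splitting each function into four parts we may suppose that $F_e\geq0$. Put $\theta_e:=1/d_e$. For every vertex $w$ we then have
\begin{equation}\label{eqtheta}
\theta_e\leq\frac1{\deg w}\ \text{ whenever } w\in e,\qquad\text{and hence}\qquad\sum_{e\ni w}\theta_e\leq1 .
\end{equation}

\subsection{Decomposition into paraproducts}
For a dyadic cube $R=\prod_wI_w$ and a nonempty set $S$ of its coordinates let
\[
\h_R^S(z):=\one_R(z)\prod_{w\in S}\h_{I_w}(z_w).
\]
The functions $|R|^{-1/2}\h_R^S$ form an orthonormal basis of $\mathrm{L}^2(\R^V)$. The dyadic cubes that meet $D$ are exactly the cubes $\widehat{Q}:=I^X\times J^Y$ with $Q=I\times J\in\mathcal{C}$. On all other dyadic cubes $K$ is constant, so its Haar coefficients there vanish. Parseval's identity therefore gives
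\begin{equation}\label{eqexpansion}
\Lambda_E\big((F_e)_{e\in E}\big)=\sum_{\emptyset\neq S\subseteq V}\ \sum_{Q\in\mathcal{C}}|Q|\,\lambda_Q^S\,\mathcal{A}_Q^S ,
\end{equation}
where
\[
\lambda_Q^S:=\frac1{|Q|}\int_{\R^V}K\,\h_{\widehat{Q}}^S ,\qquad
\mathcal{A}_Q^S:=\Big[\h_{\widehat{Q}}^S(z)\prod_{e\in E}F_e(z_e)\Big]_{z\in\widehat{Q}} .
\]
Call $S$ \emph{cancellative} if it contains two distinct non-adjacent vertices. A non-cancellative $S$ consists of one vertex or of two adjacent vertices, so it is contained in an edge.

We record one more property of perfect kernels, which does not use the testing conditions:
\begin{equation}\label{eqconstant}
T_e(\one_{\R^2})-T_e(\one_Q)\quad\text{is constant on }Q .
\end{equation}
Indeed, for $z_e\in Q=I\times J$ this difference is the integral of $K$, in the remaining variables, over the complement of $I^{m-1}\times J^{n-1}$. That complement is tiled by dyadic cubes $R$ of side length $|I|$, and $K$ is constant on each $Q\times R$.

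\begin{lemma}\label{lemcoefficients}
We have $|\lambda_Q^S|\lesssim1$ for all $S$ and $Q$. If $S$ is non-cancellative, then also
\begin{equation}\label{eqcarleson}
\sum_{Q\in\mathcal{C},\,Q\subseteq Q_0}|Q|\,|\lambda_Q^S|^2\lesssim|Q_0|\quad\text{for all }Q_0\in\mathcal{C}.
\end{equation}
\end{lemma}

\begin{proof}
For the first claim it suffices to show that $|\int_RK|\lesssim|Q|$ for each child $R$ of $\widehat{Q}$, where $Q=I\times J$. If $R$ meets $D$, this is \eqref{eqwbp} for a child of $Q$. Otherwise $K$ is constant on $R$, and the center of $R$ has two coordinates from the same class that differ by $|I|/2$. Thus \eqref{eqsize} gives $|K|\lesssim|I|^{2-m-n}$ on $R$, which is enough.

Now let $S\subseteq e\in E$, and index the coordinates of $\R^2$ by the two ends of $e$. By \eqref{eqconstant},
\[
|Q|\,\lambda_Q^S=\int_{\R^2}T_e(\one_Q)\,\h_Q^S=\int_{\R^2}T_e(\one_{\R^2})\,\h_Q^S .
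\]
Bessel's inequality for $T_e(\one_{\R^2})-[T_e(\one_{\R^2})]_{Q_0}$ in $\mathrm{L}^2(Q_0)$, together with \eqref{eqtone}, yields \eqref{eqcarleson}.
\end{proof}

\subsection{Reduction to a single tree}
For the rest of this section, infima are essential infima and pointwise inequalities hold almost everywhere. Let $M_1$ and $M_2$ be the dyadic maximal operators acting in the first and in the second variable of a function on $\R^2$. By Doob's inequality, each has norm at most $t/(t-1)$ on $\mathrm{L}^t(\R^2)$ for $1<t<\infty$.

Given $\kappa\geq1$, we call a bounded measurable function $H\geq0$ on $\R^2$ a \emph{$\kappa$-weight} if $M_1H\leq\kappa H$ and $M_2H\leq\kappa H$. On any $Q\in\mathcal{C}$ we then have $[H]_Q\leq M_2M_1H\leq\kappa^2H$, that is,
\begin{equation}\label{eqaone}
[H]_Q\leq\kappa^2\inf_QH .
\end{equation}

\begin{proposition}[Single tree estimate]\label{proptree}
Let $H$ be a $\kappa$-weight and let $Q_0\in\mathcal{C}$. Suppose that on $Q_0$ we have $H\geq1$ and $0\leq F_e\leq H^{\theta_e}$ for all $e\in E$. Put
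\[
\mathcal{T}:=\Big\{Q\in\mathcal{C}: Q\subseteq Q_0,\ \inf_QH\leq2\Big\}.
\]
Then for every nonempty $S\subseteq V$, with a constant that also depends on $\kappa$,
\[
\sum_{Q\in\mathcal{T}}|Q|\,|\lambda_Q^S\mathcal{A}_Q^S|\lesssim|Q_0| .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmmain} (a), assuming Proposition \ref{proptree}]
Normalize $\|F_e\|_{\mathrm{L}^{p_e}}=1$ and let $t:=\min_ep_e/d_e$, so that $1<t<\infty$ and $t/p_e\leq\theta_e$ for all $e$. Define
\[
\kappa:=\frac{4t}{t-1},\qquad H_0:=\sum_{e\,:\,p_e<\infty}F_e^{p_e/t},\qquad H:=\sum_{\ell=0}^{\infty}\kappa^{-\ell}(M_1+M_2)^\ell H_0 .
\]
The sublinear operator $M_1+M_2$ has norm at most $\kappa/2$ on both $\mathrm{L}^t$ and $\mathrm{L}^\infty$. Hence $H$ is bounded, $\|H\|_{\mathrm{L}^t}\leq2|E|$, and $(M_1+M_2)H\leq\kappa H$. In particular $H$ is a $\kappa$-weight. Moreover $F_e\leq H^{t/p_e}$, where the right side is read as $1$ if $p_e=\infty$.

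If $\inf_QH=0$, then $H$ vanishes on $Q$ by \eqref{eqaone}. So does some $F_e$, and $\mathcal{A}_Q^S=0$. Every other square belongs to exactly one of the families
\[
\mathcal{C}_\tau:=\Big\{Q\in\mathcal{C}:\tau<\inf_QH\leq2\tau\Big\},\qquad\tau\in2^{\mathbb{Z}} .
\]
Fix $\tau$. The set $\{H>\tau\}$ has finite measure, so each square in $\mathcal{C}_\tau$ lies in a maximal dyadic square $Q_0$ with $\inf_{Q_0}H>\tau$. These maximal squares are disjoint, and on each of them
\[
H/\tau\geq1\qquad\text{and}\qquad\tau^{-t/p_e}F_e\leq(H/\tau)^{t/p_e}\leq(H/\tau)^{\theta_e}.
\]
Apply Proposition \ref{proptree} on each $Q_0$ to the $\kappa$-weight $H/\tau$ and the functions $\tau^{-t/p_e}F_e$. Since $\prod_e\tau^{t/p_e}=\tau^t$, summation over $Q_0$ and then over $\tau$ gives
\[
\sum_{Q\in\mathcal{C}}|Q|\,|\lambda_Q^S\mathcal{A}_Q^S|\lesssim\sum_{\tau\in2^{\mathbb{Z}}}\tau^t\,|\{H>\tau\}|\lesssim\|H\|_{\mathrm{L}^t}^t\lesssim1 .
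\]
In view of \eqref{eqexpansion}, this is \eqref{eqbound}.
\end{proof}

\subsection{Reduction to a single vertex}
From now on we work under the hypotheses of Proposition \ref{proptree}. For a dyadic rectangle $I\times J\subseteq Q_0$ and $y\in J$ put
\[
g_I(y):=\inf_{x\in I}H(x,y).
\]
Then $1\leq g_I(y)\leq H(x,y)$ on $I\times J$, and $g_I$ can only increase when $I$ is replaced by one of its halves. The condition $M_1H\leq\kappa H$ gives $[H(x,y)]_{x\in I}\leq\kappa g_I(y)$. By H\"older's inequality it follows that
\begin{equation}\label{eqholder}
\Big[\prod_\ell H(x,y_\ell)^{\sigma_\ell}\Big]_{x\in I}\leq\kappa\prod_\ell g_I(y_\ell)^{\sigma_\ell}
\qquad\text{if }\sigma_\ell\geq0\text{ and }\sum_\ell\sigma_\ell\leq1 .
\end{equation}
Passing to a child multiplies an average of $H$ by at most $4$, so \eqref{eqaone} also gives
\begin{equation}\label{eqmass}
[g_I]_J\leq[H]_{I\times J}\leq8\kappa^2\qquad\text{if $I\times J$ is a square in $\mathcal{T}$ or a child of one.}
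\end{equation}

For $Q=I\times J\in\mathcal{T}$ and a vertex $u\in X$ define
\[
a_u:=\Big\langle\prod_{j\sim u}F_{(u,j)}(x,y_j)\Big\rangle_{x\in I},\qquad
\mathcal{E}_Q^u:=\Big[a_u^2\prod_{j\sim u}g_I(y_j)^{1-2\theta_{(u,j)}}\Big]_{(y_j)\in J^Y} .
\]
For $u\in Y$ the definitions are the same with the roles of the two variables exchanged. All hypotheses are symmetric under this exchange, so it will be enough to verify statements about a vertex $u$ when $u\in X$.

\begin{lemma}\label{lemsquare}
For every $Q\in\mathcal{T}$,
\[
|\lambda_Q^S\mathcal{A}_Q^S|\lesssim
\begin{cases}
\sum_{u\in V}\mathcal{E}_Q^u&\text{if $S$ is cancellative},\\[1mm]
\sum_{u\in V}\mathcal{E}_Q^u+|\lambda_Q^S|^2&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\Pi(z):=\prod_{e\in E}H(z_e)^{\theta_e}$. For $u\in X$ set $\alpha_u:=|a_u|\prod_{j\sim u}g_I(y_j)^{-\theta_{(u,j)}}$, and define $\alpha_u$ symmetrically for $u\in Y$. Since $g_I(y_j)\leq H(x_u,y_j)$, we have
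\[
|a_u|\leq\alpha_u\prod_{e\ni u}H(z_e)^{\theta_e}\quad\text{on }\widehat{Q}.
\]
Let $U\subseteq S$ be a set of pairwise non-adjacent vertices. No function $F_e$ depends on two of the variables $z_u$, $u\in U$. Averaging in these variables first, we obtain
\begin{equation}\label{eqindependent}
|\mathcal{A}_Q^S|\leq\Big[\prod_{u\in U}|a_u|\prod_{e\,:\,e\cap U=\emptyset}F_e(z_e)\Big]_{\widehat{Q}}
\leq\Big[\,\Pi\prod_{u\in U}\alpha_u\Big]_{\widehat{Q}} .
\end{equation}
Next apply \eqref{eqholder} in each variable $x_i$. By \eqref{eqtheta} and $g_I\geq1$,
\[
[\Pi]_{(x_i)\in I^X}\leq\kappa^m\prod_{(i,j)\in E}g_I(y_j)^{\theta_{(i,j)}}\leq\kappa^m\prod_{j\in Y}g_I(y_j).
\]
For $u\in X$ the function $\alpha_u$ depends only on the variables $y_j$ with $j\sim u$. The last display and \eqref{eqmass} therefore give
\begin{equation}\label{eqmarginal}
[\Pi]_{\widehat{Q}}\lesssim1\qquad\text{and}\qquad[\alpha_u^2\,\Pi]_{\widehat{Q}}\lesssim\mathcal{E}_Q^u ,
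\end{equation}
and by symmetry the same holds for $u\in Y$.

If $S$ is cancellative, take $U=\{u,v\}$ with distinct non-adjacent $u,v\in S$. By Lemma \ref{lemcoefficients} we have $|\lambda_Q^S|\alpha_u\alpha_v\lesssim\alpha_u^2+\alpha_v^2$. Otherwise take $U=\{u\}$ for any $u\in S$ and use $|\lambda_Q^S|\alpha_u\leq|\lambda_Q^S|^2+\alpha_u^2$. In both cases \eqref{eqindependent} and \eqref{eqmarginal} finish the proof.
\end{proof}

\subsection{A Bellman function for a single vertex}
Proposition \ref{proptree} follows at once from Lemma \ref{lemsquare}, Estimate \eqref{eqcarleson}, and the next lemma.

\begin{lemma}\label{lemvertex}
For every $u\in V$ we have $\sum_{Q\in\mathcal{T}}|Q|\,\mathcal{E}_Q^u\lesssim|Q_0|$.
\end{lemma}

\begin{proof}
Let $u\in X$ have degree $k$. Denote the functions and the exponents on the edges at $u$ by $F_1,\ldots,F_k$ and $\theta_1,\ldots,\theta_k$. For a dyadic rectangle $I\times J\subseteq Q_0$ and a bounded function $g\geq1$ on $J$ define
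\begin{align}
B(I,J,g):={}&\bigg[\Big(\sum_{j=1}^k\big[F_j(x,y)F_j(x',y)\,g(y)^{1-2\theta_j}\big]_{y\in J}\Big)^k\bigg]_{x,x'\in I}\label{eqfirstform}\\
={}&\sum_{j_1,\ldots,j_k=1}^k\bigg[\Big[\prod_{\ell=1}^kF_{j_\ell}(x,y_\ell)\Big]_{x\in I}^2\ \prod_{\ell=1}^kg(y_\ell)^{1-2\theta_{j_\ell}}\bigg]_{y_1,\ldots,y_k\in J}.\label{eqsecondform}
\end{align}
The second expression results from expanding the $k$-th power. Our Bellman function is
\[
\mathcal{B}(I\times J):=B(I,J,g_I)+2\kappa^2[g_I]_J\geq0 .
\]
Each $\theta_j$ is at most $1/k$ by \eqref{eqtheta}. Thus $F_j\leq H^{\theta_j}$ and \eqref{eqholder} bound the inner average in \eqref{eqsecondform} by $\kappa\prod_\ell g_I(y_\ell)^{\theta_{j_\ell}}$, whence $B(I,J,g_I)\leq k^k\kappa^2[g_I]_J^k$. By \eqref{eqmass},
\begin{equation}\label{equpper}
\mathcal{B}(Q')\lesssim1\quad\text{for every child $Q'$ of a square in }\mathcal{T}.
\end{equation}

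We claim that every $Q=I\times J\in\mathcal{T}$ satisfies
\begin{equation}\label{eqgain}
|Q|\,\mathcal{E}_Q^u\leq\sum_{Q'\text{ child of }Q}|Q'|\,\mathcal{B}(Q')-|Q|\,\mathcal{B}(Q).
\end{equation}
We pass from $Q$ to its children in three steps. Below, $I'$ and $J'$ range over the halves of $I$ and $J$.

\smallskip
\emph{Step 1. Halving $I$.} Apply the identity $\frac12\sum_{I'}[f]_{I'}^2=[f]_I^2+\langle f(x)\rangle_{x\in I}^2$ to each summand of \eqref{eqsecondform}. Every summand gains a nonnegative amount, and the one with $(j_1,\ldots,j_k)=(1,\ldots,k)$ gains exactly $\mathcal{E}_Q^u$. Hence
\[
B(I,J,g_I)+\mathcal{E}_Q^u\leq\frac12\sum_{I'}B(I',J,g_I).
\]

\emph{Step 2. Updating the weight.} We show that
\[
B(I',J,g_I)+2\kappa^2[g_I]_J\leq\mathcal{B}(I'\times J).
\]
If all $\theta_j\leq\frac12$, this is immediate from $g_I\leq g_{I'}$. The only other possibility is $k=\theta_1=1$, which means that $u$ lies on an isolated edge. Then $B(I',J,g)=[b^2/g]_J$, where $b(y):=[F_1(x,y)]_{x\in I'}$. Since $F_1\leq H$, we have $b\leq\kappa g_{I'}$ and $b\leq2\kappa g_I$. Therefore
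\[
\frac{b^2}{g_I}-\frac{b^2}{g_{I'}}=\frac{b^2}{g_I\,g_{I'}}\,(g_{I'}-g_I)\leq2\kappa^2(g_{I'}-g_I),
\]
and it remains to average over $J$.

\smallskip
\emph{Step 3. Halving $J$.} Formula \eqref{eqfirstform} and the convexity of $s\mapsto s^k$ on $[0,\infty)$ give
\[
\mathcal{B}(I'\times J)\leq\frac12\sum_{J'}\mathcal{B}(I'\times J').
\]

Together the three steps yield $\mathcal{B}(Q)+\mathcal{E}_Q^u\leq\frac14\sum_{I',J'}\mathcal{B}(I'\times J')$, which is \eqref{eqgain}.

To conclude, assume that $\mathcal{T}\neq\emptyset$ and let $\mathcal{T}_N:=\{Q\in\mathcal{T}:|Q|\geq4^{-N}|Q_0|\}$ for $N\geq0$. Along with any square, this finite family contains all dyadic squares between that square and $Q_0$. Let $\mathcal{L}_N$ consist of those children of members of $\mathcal{T}_N$ that do not belong to $\mathcal{T}_N$. These squares partition $Q_0$. The sum of \eqref{eqgain} over $\mathcal{T}_N$ telescopes, and \eqref{equpper} gives
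\[
\sum_{Q\in\mathcal{T}_N}|Q|\,\mathcal{E}_Q^u\leq\sum_{Q'\in\mathcal{L}_N}|Q'|\,\mathcal{B}(Q')\lesssim|Q_0| .
\]
Now let $N\to\infty$.
\end{proof}

This proves Proposition \ref{proptree}, and with it Part (a) of Theorem \ref{thmmain}.

\section{Discussion of the exponent range}
\label{secrange}

\subsection{Non-emptiness of the range}
Let $u$ be a vertex of the largest degree $\Delta$. Since $m,n\geq2$, the class of $u$ contains another vertex. That vertex is not isolated, so some edge avoids $u$. Consequently
\[
\sigma:=\sum_{e\in E}\frac1{d_e}\geq\frac{|E|}{\Delta}\geq\frac{\Delta+1}{\Delta}>1 ,
\]
as stated in Theorem \ref{thmmain}. For example, the exponents $p_e=\sigma d_e$ are admissible in Part (a).

\subsection{Comparison with the original range}
Suppose that $e$ lies in a connected component whose vertex classes have sizes $m'$ and $n'$. Clearly $d_e\leq\max\{m',n'\}$. The threshold chosen in \cite[Section 3]{KT} is either $\max\{m',n'\}$ or $\max\{m',n'\}+1$. For the exceptional trees with $m=2<n$ in \cite[Section 4]{KT} it is either $n$ or $2n-2$. Thus Theorem \ref{thmmain} covers the range of \cite[Theorem 1]{KT} for every graph, including the cases in which some $p_e$ are infinite.

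On complete components the two choices agree. In particular, if the edges are pairwise disjoint, we get the classical range $p_e>1$. For sparse graphs the present range is considerably larger. If the graph is a cycle of length $2n\geq6$, then the condition $p_e>n+1$ of \cite{KT} is relaxed to $p_e>2$. We do not claim that the thresholds \eqref{eqdegrees} are optimal.

\section{Necessity of the testing conditions}
\label{secnecessity}

The argument in this section is the one from \cite[Section 5]{KT}, included for completeness. It uses the following standard consequence of the dyadic John-Nirenberg inequality (see \cite{AHMTT}): every locally integrable $F$ on $\R^2$ satisfies
\begin{equation}\label{eqjn}
\|F\|_{\mathrm{BMO}}\lesssim\sup_{Q\in\mathcal{C}}\big[\,|F-[F]_Q|\,\big]_Q
\end{equation}
with an absolute constant.

\begin{proof}[Proof of Theorem \ref{thmmain} (b) and of Theorem \ref{thmlocal}]
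Since Part (a) is already proved, it suffices to show that \eqref{eqbound} implies \eqref{eqlocal}, and that \eqref{eqlocal} implies \eqref{eqwbp} and \eqref{eqtone}.

Assume \eqref{eqbound} for some exponents with $\sum_e1/p_e=1$, and fix $e\in E$ and $Q\in\mathcal{C}$. Take $F_{e'}=\one_Q$ for $e'\neq e$, and choose $F_e$ so that $|F_e|=\one_Q$ and $F_e\,T_e(\one_Q)=|T_e(\one_Q)|$ on $Q$. For these functions \eqref{eqbound} becomes \eqref{eqlocal}.

Now assume \eqref{eqlocal}. The identity $\Lambda_E(\one_Q,\ldots,\one_Q)=\int_QT_e(\one_Q)$ gives \eqref{eqwbp}. By \eqref{eqconstant},
\[
\Big[\big|T_e(\one_{\R^2})-[T_e(\one_{\R^2})]_Q\big|\Big]_Q
=\Big[\big|T_e(\one_Q)-[T_e(\one_Q)]_Q\big|\Big]_Q
\leq2\big[\,|T_e(\one_Q)|\,\big]_Q\lesssim1 ,
\]
and \eqref{eqtone} follows from \eqref{eqjn}.
\end{proof}

\end{document}
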